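\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtr}{{\mathfrak r}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gta}{{\mathfrak a}}
\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtQ}{{\mathfrak Q}}
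\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\rcl}{\operatorname{rcl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{{\diamond}}
\newcommand{\x}{{\tt x}}
\newcommand{\z}{{\tt z}}
\newcommand{\tv}{{\tt t}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Man}{\overline{M}^{\rm an}}

\begin{document}

\title[Spectra of rings of smooth semialgebraic functions]{Spectra and real closures of rings of differentiable and smooth semialgebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\R^m$ be a semialgebraic set. Baro, Fernando and Gamboa proved that, for finite $r$, the ring $\Ss^r(M)$ of semialgebraic functions of class ${\mathcal C}^r$ has the same Zariski spectrum and residue fields as $\Ss^0(M)$, which is its real closure. We sharpen this theorem and settle the remaining value $r=\infty$, with no hypothesis on $M$. For finite $r$ the ring $\Ss^0(M)$ is the seminormalization of $\Ss^r(M)$, so the homeomorphism between the spectra is universal. For $r=\infty$ we determine the prime ideals, the residue fields, the real spectrum and the real closure. In particular, $\Ss^0(M)$ is the real closure of $\Ss^\infty(M)$ if and only if $\cl(M)_x$ is a Nash germ for each $x\in M$. Bounded functions are treated as well. Finally, $\Ss^\infty(M)$ always has noetherian spectrum, but it is a noetherian ring exactly when it coincides with the ring of Nash functions on $M$.
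\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{s1}

Throughout this article $M\subset\R^m$ is a non-empty semialgebraic set, which need not be locally compact. A \emph{semialgebraic function} is a continuous function with semialgebraic graph, and $\Ss(M)$ is the ring of such functions on $M$. We follow the notation of \cite{bfg}. Thus, $\Ss^0(M)$ and $\Nn(M)$ consist of the restrictions to $M$ of the semialgebraic functions, respectively Nash functions, defined on open semialgebraic neighborhoods of $M$ in $\R^m$. For $1\leq r<\infty$ the ring $\Ss^r(M)$ consists of the terms of order zero of the jets of order $r$ of semialgebraic functions on $M$ that satisfy Whitney's condition at each point of $M$. Finally, $\Ss^\infty(M):=\bigcap_r\Ss^r(M)$. An asterisk denotes the subring of bounded functions, and a statement with the symbol $\diam$ is meant both with and without the asterisk.

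The main result of Baro, Fernando and Gamboa \cite[Thms.\,1.2 and 1.4, Prop.\,5.7]{bfg} is the following: \emph{for finite $r$ the inclusion $\Ss^{r\diam}(M)\subset\Ss^{0\diam}(M)$ induces a homeomorphism between the Zariski spectra and isomorphisms between the residue fields, and it is the real closure of $\Ss^{r\diam}(M)$}. Our purpose is to strengthen this theorem and to complete it to the whole range $1\leq r\leq\infty$.

Recall from \cite{sw} that a ring extension is \emph{subintegral} if it is integral, bijective on spectra and trivial on residue fields. A reduced ring is \emph{seminormal} if $b^3=c^2$ implies $b=a^2$ and $c=a^3$ for some $a$. Each reduced ring has a unique seminormal subintegral extension, its \emph{seminormalization}.

\begin{thm}\label{semi}
Let $1\leq r<\infty$ and $d:=\dim(M)$. Each $f\in\Ss^{0\diam}(M)$ is a sum $f=f_0+f_1+\cdots+f_d$ in $\Ss^{0\diam}(M)$ such that $f_0$ and all sufficiently high powers of $f_1,\ldots,f_d$ belong to $\Ss^{r\diam}(M)$. For no $M$ can the number $d$ be lowered.

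The ring $\Ss^{0\diam}(M)$ is the seminormalization of $\Ss^{r\diam}(M)$. In particular, the map $\Spec(\Ss^{0\diam}(M))\to\Spec(\Ss^{r\diam}(M))$ remains a homeomorphism with trivial residue field extensions after any base change.
\end{thm}

Much less was known for $r=\infty$. If $\Ss^{0\diam}(M)$ is the real closure of $\Ss^{\infty\diam}(M)$, then $\cl(M)_x$ is a Nash germ for each $x\in M$ \cite[Thm.\,1.5]{bfg}. The converse was obtained only under a strictly stronger global hypothesis, namely that $\cl(M)$ is a Nash set in a neighborhood of $M$ \cite[Prop.\,1.6]{bfg}. Fernando and Ghiloni \cite{fgh} characterized the sets with $\Ss^\infty(M)=\Nn(M)$; among Nash sets these are the coherent ones. So in general the global theory of Nash functions does not apply to $\Ss^\infty(M)$.

To state our results, let $\Nn_x$ be the ring of Nash germs at $x\in\R^m$. For $x\in M$ let $J_x\subset\Nn_x$ be the ideal of the germs that vanish on $M_x$, let $\Oo_x:=\Nn_x/J_x$ and let $\Man_x:=Z(J_x)$ be the Nash closure of $M_x$. Given a prime ideal $\gtp$ of $\R[\x]:=\R[\x_1,\ldots,\x_m]$, let $\pi:Y_\gtp\to\CC^m$ be the normalization of its complex zero set, and define
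$$
T_\gtp:=\{y\in\pi^{-1}(M):\ g\circ\pi\text{ vanishes near $y$ in $Y_\gtp$ for each }g\in J_{\pi(y)}\}.
$$
A \emph{piece} of $T_\gtp$ is the union $T$ of a connected component of $T_\gtp$ and its conjugate. We denote by $\Nn(Y_\gtp,T)$ the domain of the holomorphic germs on $Y_\gtp$ along $T$ that commute with conjugation and are algebraic over $\R[\x]/\gtp$. Each $f\in\Ss^\infty(M)$ has local Nash extensions (Fact \ref{basic}), and their compositions with $\pi$ glue to an element of $\Nn(Y_\gtp,T)$. Let $\gtq_T$ be the kernel of the resulting homomorphism $\Ss^\infty(M)\to\Nn(Y_\gtp,T)$.

\begin{thm}\label{zar}
Let $M\subset\R^m$ be any semialgebraic set.
\begin{itemize}
\item[(i)] Each $T_\gtp$ is semialgebraic, and $T\mapsto\gtq_T$ is a bijection from the finite set of its pieces onto the set of prime ideals of $\Ss^\infty(M)$ lying over $\gtp$.
\item[(ii)] The residue field $\kappa(\gtq_T)$ is the field of fractions of $\Nn(Y_\gtp,T)$.
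\item[(iii)] $\Spec(\Ss^\infty(M))$ is a noetherian space of dimension $\dim(M)$, whose closed points are the points of $M$. If $\gtq\subsetneq\gtq'$ are consecutive prime ideals, they are the contractions of prime ideals $\gtr\subsetneq\gtr'$ of some $\Oo_x$.
\item[(iv)] Let $\Ww:=\{w\in\Ss^{\infty*}(M):Z(w)=\varnothing\}$. Then $\Ss^\infty(M)=\Ww^{-1}\Ss^{\infty*}(M)$, and $\Ss^{\infty*}(M)/(w)\cong\Ss^{0*}(M)/(w)$ for each $w\in\Ww$.
\end{itemize}
\end{thm}

A noetherian spectrum is determined by the inclusions between its points, so (i) and (iii) describe $\Spec(\Ss^\infty(M))$ as a topological space. Part (iv) provides all the prime ideals and residue fields in the bounded case.

We turn to the real closure. An \emph{envelope} of $M$ is a semialgebraic set $E\subset\R^m$ such that $\Man_x\subset E_x$ for each $x\in M$. Finite intersections of envelopes are envelopes. Define
$$
\Ee^\diam(M):=\Big(\varinjlim_U\Ss^\diam(U)\Big)\Big/\{F:\ Z(F)\text{ is an envelope of }M\},
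$$
where $U$ runs over the open semialgebraic neighborhoods of $M$. Local Nash extensions provide a homomorphism $\Ss^{\infty\diam}(M)\to\Ee^\diam(M)$, see Lemma \ref{cover}. As usual, $\widetilde E$ is the constructible subset of $\Sper(\R[\x])$ associated with $E$.

\begin{thm}\label{real}
For every semialgebraic set $M$, the real closure of $\Ss^{\infty\diam}(M)$ is $\Ee^\diam(M)$. In addition, restriction to $\R[\x]$ is a homeomorphism from $\Sper(\Ss^\infty(M))$ onto $\bigcap_E\widetilde E$, where $E$ runs over the envelopes of $M$.
\end{thm}

Consequently, the necessary condition of \cite[Thm.\,1.5]{bfg} is also sufficient.

\begin{cor}\label{conv}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] The inclusion $\Ss^{\infty\diam}(M)\subset\Ss^{0\diam}(M)$ is the real closure of $\Ss^{\infty\diam}(M)$.
\item[(ii)] This inclusion induces a homeomorphism between the real spectra.
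\item[(iii)] $\cl(M)_x$ is a Nash germ for each $x\in M$.
\end{itemize}
\end{cor}

For instance, (i) holds for $\{\x_1^2=(\x_3^2-1)\x_2^2,\ \x_3>0\}\cup\{\x_1=\x_2=0\}$, the set proposed in \cite[\S1]{bfg} to tell the local condition from the global one. Our last result should be compared with Theorem \ref{zar}(iii).

\begin{thm}\label{noeth}
The ring $\Ss^\infty(M)$ is noetherian if and only if $\Ss^\infty(M)=\Nn(M)$.
\end{thm}

The main difficulty is to construct enough $\Ss^\infty$-functions, having neither partitions of unity nor coherence. Already for open $M$, Theorem \ref{zar}(i) is a form of the separation theorem of Coste, Ruiz and Shiota \cite{crs,cs}. We do not use that theorem. As in the work of Mostowski \cite{mo}, we separate by means of square roots. We extract them in a finite \emph{free} $\R[\x]$-algebra, so that their coordinates are functions on $M$. This algebra is chosen so that the local equations of $M$ become global elements, and a product of these elements cancels the square root wherever it is not defined.

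\vspace{1mm}
\noindent{\bf Structure of the article.}
Section \ref{s2} contains the proof of Theorem \ref{semi}. In Section \ref{s3} we construct the square roots (Proposition \ref{key}). We deduce Theorem \ref{zar} in Section \ref{s4}, Theorem \ref{real} and Corollary \ref{conv} in Section \ref{s5}, and Theorem \ref{noeth} in Section \ref{s6}.

\section{Seminormalization of rings of $\Ss^{r\diam}$-functions}\label{s2}

We use freely the semialgebraic Tietze theorem on locally compact sets, semialgebraic partitions of unity of finite class, and Efroymson's approximation theorem \cite[Thm.\,8.8.4]{bcr}: \emph{if $U$ is open and $f,\veps\in\Ss(U)$ with $\veps>0$, there exists $h\in\Nn(U)$ with $|f-h|<\veps$}. A function on $M$ is \emph{locally Nash} if near each point of $M$ it is the restriction of a Nash germ.

\begin{fact}\label{basic}
{\rm(i)} For $1\leq r<\infty$, the set $\Ss^r(M)$ is a subring of $\Ss^0(M)$. It contains the restrictions of the ${\mathcal C}^r$ semialgebraic functions on open neighborhoods of $M$ \cite[\S2]{bfg}.

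{\rm(ii)} Each $f\in\Ss^\infty(M)$ is locally Nash \cite[Lem.\,5.11]{bfg}, \cite[App.\,B]{fgh}.
\end{fact}

We need the following standard relative version of Efroymson's theorem.

\begin{lem}\label{rel}
Let $X$ be a closed Nash submanifold of an open semialgebraic set $\Omega$. Let $h,\veps\in\Ss(\Omega)$ be such that $h|_X$ is Nash and $\veps>0$. Then there exists $H\in\Nn(\Omega)$ with $H|_X=h|_X$ and $|H-h|<\veps$.
\end{lem}
\begin{proof}
By \cite[\S II.5]{sh} there exist $H_0,\delta\in\Nn(\Omega)$ with $H_0|_X=h|_X$, $\delta\geq0$ and $Z(\delta)=X$. The function $h_1:=\operatorname{sign}(h-H_0)\max\{|h-H_0|-\veps/2,0\}$ vanishes near $X$, so $h_1/\delta$ extends by zero to a semialgebraic function on $\Omega$. Take $G\in\Nn(\Omega)$ with $|G-h_1/\delta|<\veps/(2+2\delta)$ and put $H:=H_0+\delta G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Extend $f$ to a function $f\in\Ss^\diam(U)$ on an open semialgebraic neighborhood $U$ of $M$. Choose closed semialgebraic subsets
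$$
\varnothing=X_{-1}\subset X_0\subset\cdots\subset X_d=\cl(M)\cap U
$$
of $U$ such that each $X_k\setminus X_{k-1}$ is empty or a $k$-dimensional Nash manifold on which $f$ is Nash. We claim: \emph{there exist $f_k\in\Ss^\diam(U)$ such that $f_k$ is zero on $X_{k-1}$ and Nash on $U\setminus X_{k-1}$, and $f=f_0+\cdots+f_k$ on $X_k$}.

Given $f_0,\ldots,f_{k-1}$, the function $h:=f-\sum_{i<k}f_i$ is zero on $X_{k-1}$ and Nash on $X_k\setminus X_{k-1}$. Apply Lemma \ref{rel} on $U\setminus X_{k-1}$ with $\veps:=\min\{1,\dist(\cdot,X_{k-1})\}$. The extension by zero of the resulting function is continuous, and it is the required $f_k$.

The function $f_0$ is Nash on $U$, and each $f_k$ is Nash on $\{f_k\neq0\}$. On this set the derivatives of order $\leq r$ of $f_k^n$ are linear combinations of terms $f_k^{n-j}g$, where $j\leq r$ and $g$ belongs to a finite set of Nash functions that does not depend on $n$. By \cite[Prop.\,2.6.4]{bcr} these terms extend continuously by zero to $U$ for all large $n$. The mean value theorem then shows that $f_k^n$ is of class ${\mathcal C}^r$ on $U$. This gives the decomposition.

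An extension $R\subset R[b]$ with $b^2,b^3\in R$ is subintegral, and so are filtered unions of finite towers of such extensions \cite[\S2]{sw}. If $b^n\in R$ for all $n\geq N$, adjoining $b^{N-1},b^{N-2},\ldots,b$ in this order gives such a tower. Hence $\Ss^{r\diam}(M)\subset\Ss^{0\diam}(M)$ is subintegral. The larger ring is seminormal: if $b^3=c^2$, take $a:=\sqrt[3]{c}$. Finally, integrality is stable under base change, and so is the property that each homomorphism to a field extends in exactly one way. This proves the assertion on base change.

It remains to prove: \emph{$d$ cannot be lowered}. After an affine change of coordinates, $M$ is a $d$-dimensional Nash manifold near $0\in M$ and $(x_1,\ldots,x_d)$ is a chart there. Let $f:=\min\{1,|x_1|+\cdots+|x_d|\}$ and suppose $f=f_0+f_1+\cdots+f_e$ is a decomposition of the stated type. In the chart $f_0$ is differentiable, and each $f_i$ is differentiable wherever it is non-zero. Start with $p_0:=0$ and suppose $p_{k-1}$ is a point close to $0$ with $x_k=\cdots=x_d=0$. Along the line through $p_{k-1}$ parallel to the $k$th axis, $f$ is not differentiable at $p_{k-1}$. So some $f_i$ with $i\geq1$ vanishes at $p_{k-1}$ but not at some points of that line arbitrarily close to $p_{k-1}$. If $p_k$ is a sufficiently close such point, more of the functions $f_1,\ldots,f_e$ are non-zero at $p_k$ than at $p_{k-1}$. After $d$ steps we obtain $e\geq d$.
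\end{proof}

\begin{remark}
The quotients of $\Ss^r(M)$ by prime ideals need not be integrally closed. For $M=\R$ and the ideal of the functions that vanish on some interval $(0,\veps)$, the germ of $\sqrt{x}$ is integral over the quotient and lies in its field of fractions, but not in the quotient. So integral closedness should be omitted from the properties listed in \cite[Cor.\,5.9]{bfg}. We do not use that corollary.
\end{remark}

\section{Rings of $\Ss^\infty$-functions}\label{s3}

From now on we write $P:=\R[\x]$, $A:=\Ss^\infty(M)$ and $A^*:=\Ss^{\infty*}(M)$. Tensor products without a subscript are taken over $P$. If $V$ is an open semialgebraic set, $\Nn(V)$ is noetherian and $\Nn(V)\to\Nn_x$ is flat for each $x\in V$ \cite[\S8.7]{bcr}.

\subsection{Finite algebras}\label{finite}
Let $B$ be a finite $P$-algebra; the map $P\to B$ need not be injective. Let $Y_B$ be the set of $\R$-algebra homomorphisms $B\to\CC$. It is a semialgebraic set and a complex analytic space, whose local rings we denote by $\Hh_y$. It carries a conjugation and a proper map $\pi:Y_B\to\CC^m$ with finite fibers. For a semialgebraic set $N\subset\R^m$, we call a subset of $\pi^{-1}(N)$ \emph{admissible} if it is semialgebraic, closed in $\pi^{-1}(N)$ and invariant under conjugation. The elements of $A\otimes B$ define continuous functions $\pi^{-1}(M)\to\CC$. A \emph{normal $P$-domain} is a finite $P$-algebra that is a normal domain. We recall some standard properties, see \cite{ra,gr}.

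\begin{itemize}
\item[(a)] For $x\in\R^m$, the ring $\Nn_x$ is the henselization of $P$ at the maximal ideal $\gtm_x$. Thus $\Nn_x\otimes B$ is the product of the henselizations $B_y^h$ of $B$ at the points $y\in\pi^{-1}(x)$, taken up to conjugation. Each $B^h_y$ embeds in $\Hh_y$. The artinian ring $B(x):=B/\gtm_xB$ decomposes accordingly.
\item[(b)] If $C$ is a normal $P$-domain, each $\Hh_y$ is a normal domain that contains $C$, and its subring $C_y^h$ is algebraic over $C$. The identity principle holds on the connected open subsets of $Y_C$.
\item[(c)] If $C\subset C'$ are normal $P$-domains, the induced map $\rho:Y_{C'}\to Y_C$ is proper and surjective, and $\Hh_y\otimes_CC'=\prod_{\rho(y')=y}\Hh_{y'}$. Each map $\Hh_y\to\Hh_{y'}$ is injective, being a finite homomorphism between domains of the same dimension.
\end{itemize}

For a normal $P$-domain $C$ with field of fractions $L$, define
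$$
T_C:=\{y\in\pi^{-1}(M):\ J_{\pi(y)}\Hh_y=0\}.
$$
If $C$ is the normalization of $P/\gtp$, then $T_C=T_\gtp$. In the situation of (c) we have $T_{C'}=\rho^{-1}(T_C)$. For $y\in T_C$ the homomorphism $A\to\Oo_{\pi(y)}$ given by Fact \ref{basic}(ii) induces homomorphisms
$$
\lambda_y:A\otimes C\to C_y^h\subset\Hh_y\qquad\text{and}\qquad\lambda_y:A\otimes L\to\Hh_y\otimes_CL.
$$
A Nash extension of $f\in A$ at a point of $M$ also serves at the nearby points. So for $a\in A\otimes C$ the germs $\lambda_y(a)$ are locally represented by a single holomorphic function. By the identity principle, \emph{$\ker(\lambda_y)$ is constant on each piece of $T_C$}.

\subsection{Finiteness of the local equations}
The ideals $J_x$ do not form a coherent sheaf in general, but finitely many Nash functions suffice to generate all of them. This is a form of the semicoherence of semialgebraic sets, see \cite{ga,bm}. We prove the precise version that we need.

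\begin{lem}\label{gen}
There exist finitely many open semialgebraic sets $V_j\subset\R^m$, functions $\tau_j\in\Nn(V_j)$ and polynomials $G_j,Q_j\in P[\tv]$, with $Q_j$ monic, such that:
\begin{itemize}
\item[(i)] $\tau_j(x)$ is a simple root of $Q_j(x,\tv)$ for each $x\in V_j$.
\item[(ii)] For each $x\in M$, the germs of the functions $g_j:=G_j(\tau_j)$ with $x\in V_j$ generate $J_x$.
\end{itemize}
\end{lem}
\begin{proof}
By induction on the dimension, $M$ is a finite union of semialgebraic sets $S_i$, each of them open in the non-singular locus of an irreducible real algebraic set $Z_i$. Let $C_i$ be the normalization of the coordinate ring of $Z_i$ and let $D:=\prod_iC_i$. Each $S_i$ lifts to an open subset of the non-singular real locus of $Y_{C_i}$. Let $S\subset Y_D$ be the union of these lifts and let $\Sigma:=\cl(S)$. For $x\in M$ we have
\begin{equation}\label{jx}
J_x=\{F\in\Nn_x:\ F\circ\pi=0\text{ in $\Hh_y$ for each }y\in\Sigma\cap\pi^{-1}(x)\}.
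\end{equation}
The inclusion $\supset$ holds because $\pi$ is proper and $\pi(S)=M$. Conversely, if $F\in J_x$ and $y\in\Sigma\cap\pi^{-1}(x)$, then $F\circ\pi$ vanishes on $S$ near $y$. It therefore vanishes on non-empty open subsets of $Y_D$ arbitrarily close to $y$, and the identity principle applies.

Fix $\beta\in\widetilde M$ and let $\Nn_\beta:=\varinjlim_{\beta\in\widetilde V}\Nn(V)$. This is a henselian local ring, its residue field is the real closed field $k:=k(\beta)$, and it is a direct limit of \'etale $P$-algebras, see \cite{ro} and \cite[\S8.8]{bcr}. Regard $\beta$ as a point of $k^m$. Consider the idempotent of $k\otimes D$ that takes the value $1$ exactly at the points of $\Sigma_k$ over $\beta$. It lifts to $\Nn_\beta\otimes D$, hence to an idempotent $e\in\Nn(V)\otimes D$ for some open semialgebraic set $V$ with $\beta\in\widetilde V$. The set
$$
M_\beta:=\{x\in M\cap V:\ \text{on $\pi^{-1}(x)$, $e$ is the characteristic function of $\Sigma$}\}
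$$
is semialgebraic, and $\beta\in\widetilde{M_\beta}$ by the transfer principle. For $x\in M_\beta$, the ideal $J_x$ is the annihilator of $e$ in $\Nn_x$, by \eqref{jx} and \S\ref{finite}(a). Let $F_1,\ldots,F_s$ generate the annihilator of $e$ in $\Nn(V)$. By flatness they generate $J_x$ for each $x\in M_\beta$. Remove from $V$ the closure of the set of points of $M\cap V$ at which some $F_i$ is non-zero. No point of $M_\beta$ is removed, and now each $F_i$ vanishes on $M\cap V$.

By the local structure of \'etale algebras \cite[Ch.\,V]{ra}, each element of $\Nn_\beta$ is a unit times $G(\tau)$, where $G\in P[\tv]$ and $\tau\in\Nn_\beta$ is a root of a monic $Q\in P[\tv]$ such that $Q'(\tau)$ is a unit. Apply this to the $F_i$, and shrink $V$ and $M_\beta$ around $\beta$ so that these expressions hold in $\Nn(V)$. As $\widetilde M$ is compact in the constructible topology, finitely many sets $M_\beta$ cover $M$. The corresponding data satisfy (i) and (ii).
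\end{proof}

The first assertion of the next lemma is also proved in \cite[App.\,B]{fgh}.

\begin{lem}\label{cover}
Let $f$ be a locally Nash function on $M$ with semialgebraic graph. Then $f\in A$. Moreover:
\begin{itemize}
\item[(i)] There exist finitely many open semialgebraic sets $W_l$ that cover $M$ and functions $F_l\in\Nn(W_l)$ with $F_l=f$ on $M\cap W_l$.
\item[(ii)] There exists a semialgebraic function $\widehat f$ on an open neighborhood of $M$ that agrees on $\Man_x$ with the Nash extensions of $f$ at $x$, for each $x\in M$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Lemma \ref{gen} to the graph $\Gamma\subset\R^m\times\R$ of $f$, and denote the last coordinate by $\z$. If $F$ is a Nash extension of $f$ at $x$, the germ $\z-F$ vanishes on $\Gamma$ near $(x,f(x))$, so it is a combination of the $g_j$. Hence the sets $H_j:=\{g_j=0,\ \partial g_j/\partial\z\neq0\}\subset V_j$ cover $\Gamma$. Each $H_j\cap\Gamma$ is open in $\Gamma$, and the projection $H_j\to\R^m$ is a local diffeomorphism. By \cite[Prop.\,9.3.9]{bcr}, each $H_j$ is a finite union of open subsets that are graphs of Nash functions $F_l\in\Nn(W_l)$. The sets $\{x\in M\cap W_l:F_l(x)=f(x)\}$ are open in $M$ and cover it. Shrinking the $W_l$ we obtain (i).

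Let $r$ be finite and let $\{\theta_l\}$ be a ${\mathcal C}^r$ semialgebraic partition of unity on $\bigcup_lW_l$ subordinate to $\{W_l\}$. The function $\widehat f:=\sum_l\theta_lF_l$ extends $f$, so $f\in\Ss^r(M)$. It satisfies (ii), because all the $F_l$ with $x\in W_l$ agree on $\Man_x$.
\end{proof}

If $f$ is bounded, so is $\widehat f$ on a smaller neighborhood of $M$. Thus $f\mapsto\widehat f$ defines a homomorphism $A^\diam\to\Ee^\diam(M)$.

\begin{remark}\label{graph}
By Fact \ref{basic}(ii) and Lemma \ref{cover}, the rings $A$ and $\Oo_x$ do not change if we replace $M$ by the graph of a map with components in $A$. So we may turn finitely many elements of $A$ into coordinates, as is done in \cite[\S2.3]{bfg} for finite $r$.
\end{remark}

\subsection{Nash solutions of convex conditions}

\begin{lem}\label{sel}
Let $B$ be a finite $P$-algebra.
\begin{itemize}
\item[(i)] If $N\subset\R^m$ is semialgebraic and $K_+,K_-\subset\pi^{-1}(N)$ are disjoint and admissible, there exists $h\in\Nn(N)\otimes B$ with $|h\mp1|<\frac12$ on $K_\pm$.
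\item[(ii)] Let $K\subset\pi^{-1}(M)$ be admissible, let $\gtb$ be an ideal of $B$ and let $h\in A\otimes B$ satisfy $\re h>0$ on $K\cap Z(\gtb)$. Then there exists $w\in h+\gtb(A\otimes B)$ with $\re w>0$ on $K$.
\end{itemize}
\end{lem}
\begin{proof}
We first show: \emph{an open semialgebraic subset $\Omega$ of $N\times\R^n$ with non-empty convex fibers over $N$ has a section with components in $\Nn(N)$}.

Write $\Omega$ as the trace of an open semialgebraic subset of $\R^m\times\R^n$, and let $\Omega'$ be the fiberwise convex hull of the latter. It is open, it is semialgebraic by Carath\'eodory's theorem, and it has the same trace. Let $U\supset N$ be its projection. By semialgebraic choice, $\Omega'$ has continuous semialgebraic sections over finitely many locally closed sets that cover $U$. Each of them extends to a section over an open semialgebraic neighborhood, and a partition of unity gives a continuous semialgebraic section over $U$. A sufficiently close Nash approximation is still a section, because $\Omega'$ is open.

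For (i), let $b_1,\ldots,b_n$ generate the $P$-module $B$. Let $\Omega$ be the set of pairs $(x,c)$ such that $|\sum_ic_ib_i\mp1|<\frac12$ on $K_\pm\cap\pi^{-1}(x)$. It is open because $\pi$ is proper. Its fibers are convex, and they are non-empty by the Chinese remainder theorem.

For (ii), let $b_1,\ldots,b_n$ generate the $P$-module $\gtb$, take $N:=M$, and define $\Omega$ by the condition $\re(h+\sum_ic_ib_i)>0$ on $K\cap\pi^{-1}(x)$. Some element of $\gtb$ takes the value $1$ at each point of $\pi^{-1}(x)\setminus Z(\gtb)$. A large multiple of it shows that the fiber of $\Omega$ over $x$ is non-empty.
\end{proof}

\subsection{Square roots}
Fix the data of Lemma \ref{gen}. A normal $P$-domain is \emph{split} if each $Q_j$ is a product of monic linear factors over it. Every normal $P$-domain is contained in a split one, namely its integral closure in a splitting field of $\prod_jQ_j$. Powers of germs whose value has positive real part are taken with the principal determination.

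\begin{prop}\label{key}
Let $C$ be a split normal $P$-domain. Then $T_C$ is an admissible subset of $\pi^{-1}(M)$, and there exists $\gamma\in C\setminus\{0\}$ such that:
\begin{itemize}
\item[(i)] $\gamma\in J_{\pi(y)}C^h_y$ for each $y\in\pi^{-1}(M)\setminus T_C$.
\item[(ii)] If $h\in A\otimes C$ satisfies $\re h>0$ on $T_C$ and $n\geq1$, there exists $u\in A\otimes C$ with $u^2h^n=\gamma^2$ and $\lambda_y(u)=\gamma\,\lambda_y(h)^{-n/2}$ for each $y\in T_C$.
\item[(iii)] If an ideal $\gtb$ of $C$ has no zero in $T_C$, there exists $h\in\gtb(A\otimes C)$ all of whose powers divide $\gamma^2$ in $A\otimes C$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1. Construction of a free algebra.} Using monic equations for its generators, write $C$ as a quotient of a finite free $P$-algebra. Adjoin to the latter the roots of the $Q_j$, one at a time, and send them to the roots in $C$. We obtain a finite free $P$-algebra $B$, a surjection $\phi:B\to C$ and factorizations $Q_j=\prod_k(\tv-t_{jk})$ in $B[\tv]$. We regard $Y_C$ as a subset of $Y_B$, and in this proof $\pi$ denotes the map on $Y_B$. Define
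$$
V_{jk}:=\{y\in\pi^{-1}(M\cap V_j):\ t_{jk}(y)=\tau_j(\pi(y))\}.
$$
As $\tau_j$ is a simple root, for fixed $j$ these sets form a finite partition of $\pi^{-1}(M\cap V_j)$ into relatively closed sets. Hence they are open in $\pi^{-1}(M)$. If $y\in V_{jk}$, then $\prod_l(\tau_j-t_{jl})=0$ in $B_y^h$ and the factors with $l\neq k$ are units. Therefore
\begin{equation}\label{sheet}
g_j=G_j(t_{jk})\quad\text{in $B_y^h$, for each }y\in V_{jk}.
\end{equation}
Let $\Lambda$ be the set of pairs $(j,k)$ with $\phi(G_j(t_{jk}))\neq0$, and put
$$
g:=\prod_{(j,k)\in\Lambda}G_j(t_{jk}),\qquad\gamma:=\phi(g)\neq0,\qquad K:=\pi^{-1}(M)\setminus\bigcup_{(j,k)\in\Lambda}V_{jk}.
$$
The set $K$ is admissible, and by \eqref{sheet}
\begin{equation}\label{support}
g\in J_{\pi(y)}B_y^h\quad\text{for each }y\in\pi^{-1}(M)\setminus K.
\end{equation}
If $y\in V_{jk}\cap Y_C$, the image of $g_j$ in $C_y^h$ is $\phi(G_j(t_{jk}))$, which is zero exactly when $(j,k)\notin\Lambda$. By Lemma \ref{gen}(ii) this means that $K\cap Y_C=T_C$. So $T_C$ is admissible and (i) holds.

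\emph{Step 2. Definition of the square root.} Let $h$ be as in (ii). Lift it to $A\otimes B$ and apply Lemma \ref{sel}(ii) with $\gtb=\ker(\phi)$. We obtain $w\in A\otimes B$ with $\phi(w)=h$ and $\re w>0$ on $K$.

A basis of $B$, of size $\ell$ say, identifies each $B(z)$ with $\R^\ell$. It also identifies $A\otimes B$ with the set of maps $M\to\R^\ell$ with components in $A$. For $z\in M$ define $s(z)\in B(z)$ factor by factor. In the local factor of a point $y$ with $\re w(y)>0$, it is the unique element with $s(z)^2w(z)=1$ whose value at $y$ has positive real part. In the other local factors it is $0$. This is a first order description, so the map $s:M\to\R^\ell$ has semialgebraic graph. It need not be continuous. However, we claim: \emph{the map $v:z\mapsto g(z)s(z)^n$ is locally Nash}.

\emph{Step 3. Proof of the claim.} Fix $x\in M$ and a Nash extension $W\in\Nn_x\otimes B$ of $w$. Let $e\in\Nn_x\otimes B$ be the idempotent that is $1$ exactly at the points $y\in\pi^{-1}(x)$ with $\re w(y)>0$. By Hensel's lemma there exists $\sigma\in e(\Nn_x\otimes B)$ with $\sigma^2W=e$ and $\re\sigma>0$ at those points. The other points of $\pi^{-1}(x)$ lie outside $K$. By \eqref{support}, the coordinates of $(1-e)g$ belong to $J_x$.

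Choose representatives of these germs and let $z\in M$ be close to $x$. Then $g(z)=e(z)g(z)$. Since $\pi$ is proper, each point of $\pi^{-1}(z)$ at which $e=1$ is close to a point of $\pi^{-1}(x)$ at which $e=1$. So $\re w>0$ and $\re\sigma>0$ at such a point. By the uniqueness in Step 2 we get $\sigma(z)=e(z)s(z)$. Consequently,
\begin{equation}\label{loc}
v=g\sigma^n\quad\text{on $M$ near $x$},
\end{equation}
which proves the claim.

\emph{Step 4. Conclusion.} By Lemma \ref{cover} we have $v\in A\otimes B$, and \eqref{loc} gives $v^2w^n=g^2$. Put $u:=\phi(v)$. If $y\in T_C\subset K$ lies over $x$, then $e(y)=1$, so the image of $\sigma$ in $C_y^h$ is $\lambda_y(h)^{-1/2}$. Now (ii) follows from \eqref{loc}. For (iii), Lemma \ref{sel}(ii) provides $h\in\gtb(A\otimes C)$ with $\re h>0$ on $T_C$, and we apply (ii).
\end{proof}

\begin{cor}\label{roots}
Let $C$ be any normal $P$-domain, with field of fractions $L$. Then $T_C$ is admissible, and:
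\begin{itemize}
\item[(i)] If $T_C=\varnothing$, then $A\otimes L=0$.
\item[(ii)] If $h\in A\otimes C$ satisfies $\re h>0$ on $T_C$, there exists $s\in A\otimes L$ with $\lambda_y(s)=\lambda_y(h)^{-1/2}$ for each $y\in T_C$.
\item[(iii)] If $T$ is a union of pieces of $T_C$, there exists $e\in A\otimes L$ with $\lambda_y(e)=1$ for $y\in T$ and $\lambda_y(e)=0$ for $y\in T_C\setminus T$.
\end{itemize}
\end{cor}
\begin{proof}
Apply Proposition \ref{key} to a split normal $P$-domain $C'\supset C$, with field of fractions $L'$. The set $T_C=\rho(T_{C'})$ is admissible because $\rho$ is proper.

(i) Proposition \ref{key}(iii) with $\gtb=0$ gives $\gamma^2=0$ in $A\otimes C'$. Hence $A\otimes L'=0$, and so $A\otimes L=0$.

(ii) Take $u$ as in Proposition \ref{key}(ii) with $n=1$. By \S\ref{finite}(c), the image of $u/\gamma\in A\otimes L'$ in $\Hh_y\otimes_CL'$ is $\lambda_y(h)^{-1/2}\otimes1$ for each $y\in T_C$. Put $s:=\Tr_{L'|L}(u/\gamma)/[L':L]$.

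(iii) Take $h$ as in Lemma \ref{sel}(i) for $K_+:=T$ and $K_-:=T_C\setminus T$. Then $\re(h^2)>0$ on $T_C$. If $s$ is given by (ii) for $h^2$, then $\lambda_y(hs)=\pm1$ on $K_\pm$. Put $e:=(1+hs)/2$.
\end{proof}

\section{Zariski spectra and residue fields of rings of $\Ss^{\infty\diam}$-functions}\label{s4}

\subsection{Prime ideals and residue fields}
Fix a prime ideal $\gtp$ of $P$. Let $C$ be the normalization of $P/\gtp$ and let $L$ be its field of fractions.

\begin{proof}[Proof of Theorem \ref{zar}{\rm(i)}]
By Corollary \ref{roots}, $T_\gtp=T_C$ is semialgebraic, so it has finitely many pieces. For $y$ in a piece $T$, the ideal $\gtq_T$ is the kernel of $A\to\Hh_y$, and it is a prime ideal over $\gtp$. Its extension to $A\otimes L$ is $\ker(\lambda_y)$. By Corollary \ref{roots}(iii), different pieces give different ideals.

For $x\in M$, the ring $\Nn_x\otimes L$ is the product of the fields $C_y^h\otimes_CL$, by \S\ref{finite}(a),(b). So the prime ideals of $\Nn_x$ over $\gtp$ are the kernels of the maps $\Nn_x\to\Hh_y$ for $y\in\pi^{-1}(x)$. Such a kernel contains $J_x$ exactly when $y\in T_\gtp$. Thus: \emph{the ideals $\gtq_T$ are precisely the prime ideals over $\gtp$ that are contractions of prime ideals of some $\Oo_x$}.

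Suppose a prime ideal $\gtq$ over $\gtp$ differs from all the $\gtq_T$. For each piece $T$ choose $f_T\in A$ that belongs to exactly one of $\gtq$ and $\gtq_T$. Turn the $f_T$ into coordinates (Remark \ref{graph}). Let $P'$ be the new polynomial ring and let $\gtp'$ be the contraction of $\gtq$ to $P'$. As $A\otimes_{P'}\kappa(\gtp')\neq0$, Corollary \ref{roots}(i) shows that $T_{\gtp'}\neq\varnothing$. So some $\Oo_x$ has a prime ideal over $\gtp'$. Its contraction to $A$ lies over $\gtp$, hence it is one of the $\gtq_T$. Then $\gtq$ and $\gtq_T$ both lie over $\gtp'$, which contradicts the choice of $f_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zar}{\rm(ii)}]
We have $A/\gtq_T\subset\Nn(Y_\gtp,T)$, and we must show that each $\xi\in\Nn(Y_\gtp,T)$ belongs to $\kappa(\gtq_T)$. Let $C'$ be the integral closure of $C$ in the finite extension $L':=L(\xi)$. Its elements are meromorphic germs along $T$ that are integral over $C$, so they are holomorphic by normality. The inclusion $C'\subset\Nn(Y_\gtp,T)$ defines a holomorphic section $\sigma$ of $\rho:Y_{C'}\to Y_C$ on a neighborhood of $T$, which commutes with conjugation.

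Each $\sigma^*:\Hh_{\sigma(y)}\to\Hh_y$ is a surjection between domains of the same dimension, hence an isomorphism. Thus $\sigma$ is open, and $\sigma(T)$ is open and closed in $\rho^{-1}(T)$. It is therefore a piece of $T_{C'}$. Let $e\in A\otimes L'$ be given by Corollary \ref{roots}(iii) for this piece, and let $y\in T$. In the product decomposition of $\Hh_y\otimes_CL'$ given by \S\ref{finite}(c), all the components of $e\xi$ vanish except the one at $\sigma(y)$, which $\sigma^*$ identifies with $\xi$. So $\lambda_y(\Tr_{L'|L}(e\xi))$ is the germ of $\xi$ at $y$. As $\Tr_{L'|L}(e\xi)\in A\otimes L$, we conclude that $\xi\in\kappa(\gtq_T)$.
\end{proof}

\subsection{The topology of the spectrum}

\begin{proof}[Proof of Theorem \ref{zar}{\rm(iii)}]
Each prime ideal of $A$ is contracted from some $\Oo_x$, so it is contained in the maximal ideal of a point $x\in M$. This identifies the closed points. As $A/\gtq_T$ is algebraic over $P/\gtp$, there are no strict inclusions between the prime ideals of $A$ over a given $\gtp$. Hence $\dim(A)$ is at most the dimension of the image of $P$ in $A$, which is $\dim(M)$. There are no strict inclusions between the prime ideals of $\Oo_x$ over $\gtp$ either. So $\dim(A)\geq\dim(\Oo_x)$, which equals $\dim(M)$ for a suitable $x$.

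For the other two assertions, let $\gtq$ be a prime ideal over $\gtp$. Now $C$ denotes a \emph{split} normal $P$-domain that contains $P/\gtp$, and $\gamma\in C$ is given by Proposition \ref{key}.

\emph{The spectrum is noetherian.} Choose $c\in P\setminus\gtp$ whose image lies in $\gamma C$. We claim: \emph{each prime ideal $\gtq'\supset\gtp A$ with $c\notin\gtq'$ contains a prime ideal over $\gtp$}.

Indeed, $\gtq'$ is the contraction of $\gtr/J_x$ for some $x\in M$ and some prime ideal $\gtr\supset J_x+\gtp\Nn_x$ of $\Nn_x$. The map $\Nn_x/\gtp\Nn_x\to\Nn_x\otimes C$ is finite and, by flatness, injective. So some factor $C_y^h$ has a prime ideal over $\gtr$. This ideal contains $J_xC_y^h$ but not $\gamma$, hence $y\in T_C$ by Proposition \ref{key}(i). The kernel of $A\to\Oo_x\to C_y^h$ lies over $\gtp$ and is contained in $\gtq'$, as claimed.

Take $a\in A\setminus\gtq$ that belongs to the finitely many other prime ideals over $\gtp$. The set $\{\gtq':\gtq'\supset\gtp A,\ ac\notin\gtq'\}$ is constructible and contains $\gtq$. By the claim it is contained in the closure of $\gtq$. So every Zariski closed set is open in the constructible topology. As that topology is compact, every Zariski open set is quasi-compact, that is, $\Spec(A)$ is noetherian.

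\emph{Consecutive prime ideals.} Let $\gtq\subsetneq\gtq'$ be consecutive. By (i) and Remark \ref{graph} we may assume, before choosing $C$, that they are the only prime ideals of $A$ over their contractions $\gtp\subset\gtp'$. Choose a prime ideal $\gtQ$ of $A\otimes C$ that lies over $\gtq$ and over the zero ideal of $C$. By going-up there exists $\gtQ'\supset\gtQ$ over $\gtq'$. By incomparability, the local domain $R:=((A\otimes C)/\gtQ)_{\gtQ'}$ has dimension one.

Let $\gtb$ be the contraction of $\gtQ'$ to $C$, and suppose it has no zero in $T_C$. By Proposition \ref{key}(iii), all the powers of a non-unit $h$ of $R$ divide $\gamma^2\neq0$. As $\dim(R)=1$, some $h^n$ belongs to $\gamma^2R$. Then $\gamma^2\in h^{n+1}R\subset h\gamma^2R$, which is impossible. So $\gtb$ vanishes at some $y\in T_C$. By faithful flatness $C_y^h$ has a prime ideal $\gtb'$ over $\gtb$. The inverse images of $(0)\subset\gtb'$ in $\Oo_{\pi(y)}$ lie over $\gtp\subset\gtp'$, so they contract to $\gtq\subset\gtq'$.
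\end{proof}

\subsection{Bounded functions}
Here we use Nash approximation in the manner of \cite[\S3.3 and Fact 5.5]{bfg}.

\begin{proof}[Proof of Theorem \ref{zar}{\rm(iv)}]
By Lemma \ref{cover}, the elements of $A$ without zeros are units. Each $f\in A$ is the quotient of $f/(1+f^2)\in A^*$ by $1/(1+f^2)\in\Ww$, so $A=\Ww^{-1}A^*$. Let $w\in\Ww$. If $f\in A^*\cap w\Ss^{0*}(M)$, then $f/w$ is a bounded element of $A$. Hence $A^*/(w)\to\Ss^{0*}(M)/(w)$ is injective. Given $f\in\Ss^{0*}(M)$, extend $f$ and $w$ to an open semialgebraic neighborhood of $M$ on which $w$ has no zeros. Efroymson's theorem provides $h\in\Nn(M)$ with $|f-h|<|w|$. Then $h\in A^*$ and $f-h\in w\Ss^{0*}(M)$, so the map is surjective.
\end{proof}

\begin{example}
Let $M:=\{\x_2^2=\x_3\x_1^2\}$ be Whitney's umbrella and let $\gtp$ be its ideal. Then $Y_\gtp=\CC^2$ with $\pi(u,v)=(u,uv,v^2)$. We have $\pi^{-1}(M)=\R^2\cup(\{0\}\times i\R)$, whereas $T_\gtp=\R^2$. So exactly one prime ideal of $A$ lies over $\gtp$, and its residue field is the field of fractions of $\Nn(\R^2)$. The prime ideal $\gtp':=(\x_3+1,\x_1^2+\x_2^2)$ contains $\gtp$ and vanishes at a point of $M$. However, $T_{\gtp'}=\varnothing$, so no prime ideal of $A$ lies over $\gtp'$.
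\end{example}

\section{Real closure of rings of $\Ss^{\infty\diam}$-functions}\label{s5}

We use the following properties of real closed rings, see \cite{sc} and \cite[\S\S1, 5.1]{bfg}. They are reduced and their residue fields are real closed. They are stable under direct limits and under quotients by radical ideals. Real closed fields and the rings $\Ss^\diam(U)$ are real closed rings; hence so is $\Ee^\diam(M)$. A homomorphism from a ring to a real closed ring extends uniquely to its real closure $\rcl(\cdot)$, and a ring and its real closure have the same real spectrum. Finally, $\rcl(\R[\z_1,\ldots,\z_n])=\Ss(\R^n)$.

\subsection{A substitution theorem}
Efroymson's substitution theorem \cite[Thm.\,8.5.2]{bcr} states: \emph{if $U$ is open and $\psi:\Nn(U)\to R$ is a homomorphism to a real closed field, then $\psi(\x)\in U_R$ and $\psi$ is the evaluation at $\psi(\x)$}. Here and below $R$ is regarded as an extension of $\R$ through $\psi$. We extend this result to arbitrary $M$.

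\begin{prop}\label{subst}
Let $\psi:A\to R$ be a homomorphism to a real closed field and let $p:=\psi(\x)\in R^m$. Then $p\in E_R$ for each envelope $E$ of $M$, and $\psi(f)=\widehat f_R(p)$ for each $f\in A$.
\end{prop}
\begin{proof}
Let $\gtp$ be the contraction of $\ker(\psi)$ to $P$. Let $C$ be the normalization of $P/\gtp$ and $L$ its field of fractions. Then $\psi$ induces a homomorphism $\psi:A\otimes L\to R$. Its restriction to $C$ is an $R$-point $q$ of the real locus $Y_C(\R)$, and $\pi(q)=p$. Define
$$
X:=\cl(\{y\in Y_C(\R):\ \pi(y)\notin E\}).
$$
If $y\in T_C$ is real, the generators of $J_{\pi(y)}$ vanish on the image of a neighborhood of $y$. So $\pi$ maps the real points close to $y$ into $E$. This shows that $X\cap T_C=\varnothing$. As $T_C$ is closed in $\pi^{-1}(M)$, the open set $U:=\R^m\setminus\pi(X\cap\cl(T_C))$ contains $M$. Apply Lemma \ref{sel}(i) to the traces of $\cl(T_C)$ and $X$ on $\pi^{-1}(U)$. We obtain $h\in\Nn(U)\otimes C$ with $\re h>0$ on $T_C$ and $h<0$ on $X\cap\pi^{-1}(U)$.

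Suppose $p\notin E_R$, so that $q\in X_R$. By the substitution theorem for $U$, we have $p\in U_R$ and $\psi(h)=h_R(q)$. By transfer, $\psi(h)<0$. On the other hand, by Theorem \ref{zar}(i) the kernel of $\psi$ in $A\otimes L$ is $\ker(\lambda_y)$ for some $y\in T_C$. By Corollary \ref{roots}(ii) it contains $s^2h-1$ for some $s$. Hence $\psi(h)>0$, a contradiction.

Now let $f\in A$ and let $F$ be a Nash extension of $f$ at $x\in M$. The Nash closure of the graph of $f$ at $(x,f(x))$ is contained in the graph of $F$ over $\Man_x$. So the graph of $\widehat f$ is an envelope of the graph of $f$. By the first part, applied to the graph of $f$, the point $(p,\psi(f))$ belongs to the graph of $\widehat f_R$.
\end{proof}

\subsection{Computation of the real closure}

\begin{proof}[Proof of Theorem \ref{real}]
By Proposition \ref{subst}, restriction to $P$ maps $\Sper(A)$ injectively into $\bigcap_E\widetilde E$. For $f\in A$, the set $\{f>0\}\subset\Sper(A)$ is the inverse image of the open constructible set associated with $\{\widehat f>0\}$. So this continuous map is a topological embedding. Each $\alpha\in\bigcap_E\widetilde E$ belongs to its image, because $f\mapsto\widehat f(\alpha)$ is a well-defined homomorphism $A\to k(\alpha)$. This proves the second assertion.

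Let $\theta:\rcl(A^\diam)\to\Ee^\diam(M)$ be the extension of $f\mapsto\widehat f$. We first show: \emph{$\theta$ is surjective}.

Let $F\in\Ss^\diam(U)$, where $U$ is an open semialgebraic neighborhood of $M$. By \cite[Prop.\,2.7.5]{bcr}, $U$ has a closed Nash embedding in $\R^{m+1}$. Composing with an inverse stereographic projection, we obtain a Nash embedding $\sigma$ of $U$ in the unit sphere of $\R^{m+2}$ and a point $\nu\notin\sigma(U)$ such that $\sigma(U)\cup\{\nu\}$ is compact. Choose $h\in\Nn(U)$ with $|F-h|<\|\sigma-\nu\|$, and note that $h|_M\in A^\diam$. The function $(F-h)\circ\sigma^{-1}$ extends continuously by $0$ at $\nu$, and then to some $\omega\in\Ss(\R^{m+2})$. Thus $F=h+\omega\circ\sigma$.

The homomorphism $\R[\z_1,\ldots,\z_{m+2}]\to A^\diam$ given by $\sigma|_M$ extends to a homomorphism $\Ss(\R^{m+2})\to\rcl(A^\diam)$. By uniqueness, following it by $\theta$ gives composition with $\sigma$. So the classes of $\omega\circ\sigma$ and of $F$ belong to the image of $\theta$.

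Next we show: \emph{each homomorphism $\psi$ from $A^\diam$ to a real closed field $R$ extends to $\Ee^\diam(M)$}.

For the ring $A$, Proposition \ref{subst} shows that $F\mapsto F_R(\psi(\x))$ is a well-defined extension. For $A^*$ we use Theorem \ref{zar}(iv). If $\ker(\psi)\cap\Ww=\varnothing$, then $\psi$ extends to $A$ and the previous case applies. Otherwise $\psi$ extends to $\Ss^{0*}(M)$, and we compose with the restriction map $\Ee^*(M)\to\Ss^{0*}(M)$.

By uniqueness, every homomorphism from $\rcl(A^\diam)$ to a real closed field factors through $\theta$. Hence $\ker(\theta)$ is contained in every prime ideal of the reduced ring $\rcl(A^\diam)$, and $\theta$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
The implication (i)$\Rightarrow$(ii) is a general property of real closures. Condition (iii) says that $\cl(M)_x=\Man_x$ for each $x\in M$, that is, $\cl(M)$ is an envelope of $M$. If it holds, the surjective restriction map $\Ee^\diam(M)\to\Ss^{0\diam}(M)$ is injective, and (i) follows from Theorem \ref{real}. If it fails, $\min\{1,\dist(\cdot,M)\}$ defines a non-zero element of the kernel of that map. Some prime cone of $\Ee^\diam(M)$ does not have this element in its support, so it does not come from $\Ss^{0\diam}(M)$. As $\Sper(\Ee^\diam(M))\cong\Sper(A^\diam)$, condition (ii) fails.
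\end{proof}

\section{Noetherianity of rings of $\Ss^\infty$-functions}\label{s6}

Only in this section do we use the extension theorem of Coste, Ruiz and Shiota \cite{crs,cs}: \emph{if $U$ is an open semialgebraic set and $I$ is an ideal of $\Nn(U)$, each section of the sheaf $\Nn/I\Nn$ given on a finite open semialgebraic covering of $U$ comes from $\Nn(U)$}.

\begin{proof}[Proof of Theorem \ref{noeth}]
The ring $\Nn(M)$ is noetherian by \cite{fg}. Conversely, assume $A$ is noetherian. We claim: \emph{$T_C$ is open in $\pi^{-1}(M)$ for each normal $P$-domain $C$}.

By \S\ref{finite}(c) we may assume $C$ is split. The ideal $\gta:=\bigcap_{y\in T_C}\ker(\lambda_y)$ of $A\otimes C$ is finitely generated, so its zero set in $\pi^{-1}(M)$ is a neighborhood of $T_C$. Suppose this zero set contains a point $z\notin T_C$. As there are only finitely many ideals $\ker(\lambda_y)$, the maximal ideal of $z$ in $A\otimes C$ contains one of them. By Proposition \ref{key}(iii), some $h$ with $h(z)=0$ has all its powers dividing $\gamma^2$. This contradicts Krull's intersection theorem in the noetherian domain $(A\otimes C)/\ker(\lambda_y)$, in which $\gamma\neq0$ and $h$ is not a unit. The claim follows.

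Let $C_i$ and $\Sigma$ be as in the proof of Lemma \ref{gen}. Each $T_{C_i}$ is open and closed in $\pi^{-1}(M)$. So it and its complement in $\pi^{-1}(M)$ have disjoint invariant open semialgebraic neighborhoods $O_i$ and $O_i'$ in $Y_{C_i}$. By properness, there exists an open semialgebraic neighborhood $U$ of $M$ with $\pi^{-1}(U)\subset O_i\cup O_i'$ for each $i$. Apply Corollary \ref{roots}(iii) to $U$ in place of $M$, and clear denominators. We obtain $a_i\in\Nn(U)\otimes C_i$ whose germ at $y\in\pi^{-1}(U)$ is non-zero exactly when $y\in O_i$.

For $x\in M$, the annihilator of $(a_i)_i$ in $\Nn_x$ consists of the germs that become zero in $\Hh_y$ for each $y\in\bigcup_iT_{C_i}$ over $x$. It contains $J_x$. By \eqref{jx} these points include those of $\Sigma\cap\pi^{-1}(x)$, so it equals $J_x$. If $I$ is the annihilator of $(a_i)_i$ in $\Nn(U)$, flatness gives $J_x=I\Nn_x$ for each $x\in M$.

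Let $f\in A$ and take $F_l\in\Nn(W_l)$ as in Lemma \ref{cover}(i). After shrinking, we may assume $U=\bigcup_lW_l$. The set $Z_{kl}$ of points $z\in W_k\cap W_l$ with $F_k-F_l\notin I\Nn_z$ does not meet $M$. By flatness it is the zero set of the ideal $(I\Nn(W_k\cap W_l):F_k-F_l)$. Choose an open semialgebraic covering $\{W_l'\}$ of $U$ with $\cl(W'_l)\cap U\subset W_l$, and remove from $U$ the relatively closed sets $Z_{kl}\cap\cl(W_k')\cap\cl(W_l')$. On the remaining neighborhood of $M$, the functions $F_l|_{W_l'}$ define a section of $\Nn/I\Nn$. By the extension theorem $f\in\Nn(M)$.
\end{proof}

\begin{thebibliography}{BCR}

\bibitem[BFG]{bfg} E. Baro, J.F. Fernando, J.M. Gamboa: Rings of differentiable semialgebraic functions. \emph{Selecta Math. (N.S.)} {\bf30} (2024), no. 4, Paper No. 71. We follow the numbering of arXiv:1908.07257 (August 2019).

\bibitem[BM]{bm} E. Bierstone, P.D. Milman: Geometric and differential properties of subanalytic sets. \emph{Ann. of Math.} {\bf147} (1998), 731--785.

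\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Ergeb. Math. {\bf36}, Springer, Berlin, 1998.

\bibitem[CRS]{crs} M. Coste, J.M. Ruiz, M. Shiota: Approximation in compact Nash manifolds. \emph{Amer. J. Math.} {\bf117} (1995), 905--927.

\bibitem[CS]{cs} M. Coste, M. Shiota: Nash functions on noncompact Nash manifolds. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf33} (2000), 139--149.

\bibitem[FG]{fg} J.F. Fernando, J.M. Gamboa: On the irreducible components of a semialgebraic set. \emph{Internat. J. Math.} {\bf23} (2012), no. 4, 1250031.

\bibitem[FGh]{fgh} J.F. Fernando, R. Ghiloni: A converse to Cartan's Theorem B: The extension property for real analytic and Nash sets. arXiv:2506.18347 (2025).

\bibitem[G]{ga} M. Galbiati: Stratifications et ensemble de non-coh\'erence d'un espace analytique r\'eel. \emph{Invent. Math.} {\bf34} (1976), 113--128.

\bibitem[GR]{gr} H. Grauert, R. Remmert: \emph{Coherent analytic sheaves}. Grundlehren Math. Wiss. {\bf265}, Springer, Berlin, 1984.

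\bibitem[M]{mo} T. Mostowski: Some properties of the ring of Nash functions. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf3} (1976), 245--266.

\bibitem[Ra]{ra} M. Raynaud: \emph{Anneaux locaux hens\'eliens}. Lecture Notes in Math. {\bf169}, Springer, Berlin, 1970.

\bibitem[Ro]{ro} M.-F. Roy: Faisceau structural sur le spectre r\'eel et fonctions de Nash. In: Lecture Notes in Math. {\bf959}, Springer, Berlin, 1982, 406--432.

\bibitem[Sc]{sc} N. Schwartz: The basic theory of real closed spaces. \emph{Mem. Amer. Math. Soc.} {\bf77} (1989), no. 397.

\bibitem[Sh]{sh} M. Shiota: \emph{Nash manifolds}. Lecture Notes in Math. {\bf1269}, Springer, Berlin, 1987.

\bibitem[Sw]{sw} R.G. Swan: On seminormality. \emph{J. Algebra} {\bf67} (1980), 210--229.

\end{thebibliography}

\end{document}
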